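\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage{thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,noabbrev,capitalise]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf1}
\newcommand{\uu}{\mathbf u}

\title{Endomorphisms of antipodal distance-regular graphs\\
of small diameter: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
We give a short proof of a theorem of Ge, Knauer and Koolen: if an antipodal
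distance-regular graph has diameter three or four and is not bipartite, then
each of its endomorphisms is an automorphism or has a complete image.
One argument treats both diameters. It needs no auxiliary strongly regular
graph and no formula for the eigenvalues. Roberson's theorem on strongly
regular graphs, on which the original proof depends, is not used and follows
from the same argument.
\end{abstract}

\section{Introduction}

A finite graph is a \emph{core} if all its endomorphisms are automorphisms,
and a \emph{pseudocore} if each endomorphism is an automorphism or has a
complete graph as its image. It is \emph{core-complete} if it is a core or
retracts onto a complete subgraph. Pseudocores are thus core-complete.

Several classes of highly regular graphs have these properties.
Core-completeness was proved for rank-three graphs by Cameron and
Kazanidis~\cite{CK}, and for distance-transitive graphs by Godsil and
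Royle~\cite{GR}. Roberson~\cite{Rob} obtained the pseudocore property for all
primitive strongly regular graphs by pulling back a spectral idempotent along
an endomorphism. Geertsema, Godsil and Guo~\cite{GGG} developed this method
for distance-regular graphs. Their computations led them to conjecture that,
in the non-bipartite antipodal case of diameter three, the image of an
endomorphism never has diameter two~\cite[Conjecture~1.2]{GGG}.

Recently, Ge, Knauer and Koolen~\cite[Theorem~1]{GKK} confirmed the conjecture
by proving the following theorem. They also showed that it does not extend to
diameter five.

\begin{restatable}{theorem}{maintheorem}\label{thm:main}
Let $X$ be an antipodal distance-regular graph of diameter three or four.
If $X$ is not bipartite, then $X$ is a pseudocore.
\end{restatable}

Their proof, the only earlier one we know, consists of two separate arguments.
When the cosines of the smallest eigenvalue take three values, they construct
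a primitive strongly regular graph from $X$, apply Roberson's theorem to it,
and lift the conclusion to $X$. Otherwise they compute the spectrum and the
cosines of $X$, and combine a sign argument with rationality, divisibility and
a count of common neighbors in a clique.

We replace both arguments by one. If the images of two vertices $v$ and $t$
are at distance two, then every vertex at distance two from $v$ has its image
at distance two from that of $v$, because otherwise an explicit vector would
have negative squared length, see \cref{lem:sphere}. \Cref{thm:main} follows
by repeating this step. The cosines are never computed, and the only case
distinction concerning them is inside the short \cref{lem:compare}. Apart from
basic facts on distance-regular graphs, we quote only that the cosines
alternate in sign.

The pullback matrix, the use of the signs of its entries, and the plan of
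spreading from one preserved pair are due to
Roberson~\cite[Section~3]{Rob}. Further debts to~\cite{GGG,GKK} are indicated
where they occur. The new ingredients are the comparison in
\cref{lem:compare}, valid for all graphs in \cref{thm:main}, and its
combination with the length computation in \cref{lem:sphere}.

\section{Preliminaries}\label{sec:prelim}

We consider finite, simple, connected graphs. The \emph{image} of an
endomorphism $\phi$ of $X$ is the subgraph induced on $\phi(V(X))$. Note that
$\dist(\phi(x),\phi(y))\le\dist(x,y)$, with equality if $\dist(x,y)\le1$.

Let $X$ be distance-regular with diameter $D$, valency $k$ and intersection
numbers $a_i,b_i,c_i$. Denote by $\Gamma_i(x)$ the set of vertices at distance
$i$ from $x$, by $k_i$ its size, by $A_i$ the distance-$i$ matrix, and by
$\tau$ the smallest eigenvalue of $A:=A_1$. We call $X$ \emph{antipodal} if
the sets $\{x\}\cup\Gamma_D(x)$, the \emph{fibers}, partition $V(X)$.

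We use the following basic facts, see~\cite[Section~4.1]{BCN}. Each $A_i$ is a
polynomial $p_i(A)$ in $A$. The entries of the orthogonal projection onto the
$\tau$-eigenspace depend only on the distance. Scaling this projection to have
unit diagonal gives the Gram matrix $E$ of unit vectors $\uu_x$, with
\[
 E(x,y)=\langle\uu_x,\uu_y\rangle=w_{\dist(x,y)}.
\]
The numbers $w_0=1,w_1,\ldots,w_D\in[-1,1]$ are the \emph{cosines} of $X$.
Since $EA=\tau E$, we have $EA_i=p_i(\tau)E$, and a diagonal entry shows that
$p_i(\tau)=k_iw_i$.

\begin{lemma}[{\cite[Corollary~4.1.2]{BCN}}]\label{lem:signs}
The cosine $w_i$ is positive for even $i$ and negative for odd $i$.
\end{lemma}

The next two lemmas are standard. We include their proofs for completeness.

\begin{lemma}\label{lem:connected}
If $X$ is not bipartite and $D\ge3$, then the graph with adjacency matrix
$A_2$ is connected, and $w_2<1$.
\end{lemma}

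\begin{proof}
If $a_2>0$, then some edge, and by distance-regularity every edge, lies in a
set $\Gamma_2(x)$. Connectivity follows from that of $X$.

Let $a_2=0$, and take a geodesic $x_0x_1x_2x_3$. A common neighbor $y$ of
$x_1$ and $x_2$ would give the edge $yx_1$ in $\Gamma_2(x_3)$ if $y\sim x_0$,
and the edge $yx_2$ in $\Gamma_2(x_0)$ otherwise. Thus $a_1=0$, and the ends
of any walk of length two are equal or at distance two. Connectivity follows,
since in a non-bipartite graph any two vertices are joined by an even walk.

Finally, $w_2=1$ would now make all vectors $\uu_x$ equal, whereas $w_1<0$.
\end{proof}

\begin{lemma}\label{lem:four}
If $X$ is antipodal and $D=4$, then $w_4=1$ and $w_3=w_1$.
\end{lemma}

\begin{proof}
Take a geodesic $x_0x_1x_2x_3x_4$. The columns of $I+A_4$ indexed by $x_0$ and
$x_4$ are equal. Since $E(I+A_4)=(1+k_4w_4)E$ and $w_4>0$, so are those of
$E$. Now compare their entries in rows $x_4$ and $x_3$.
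\end{proof}

For an endomorphism $\phi$ of $X$, put
\[
 M(x,y):=E(\phi(x),\phi(y)),\qquad \Delta:=M-E.
\]
The following identity and its proof come from~\cite[Section~3]{Rob}, see also
\cite[Lemma~3.3]{GGG} and \cite[Lemma~3]{GKK}.

\begin{lemma}\label{lem:mean}
For $N\in\{E,M,\Delta\}$, all vertices $x,y$ and $0\le i\le D$,
\begin{equation}\label{eq:mean}
 \sum_{z\in\Gamma_i(y)}N(x,z)=k_iw_i\,N(x,y).
\end{equation}
\end{lemma}

\begin{proof}
The matrices $M$ and $E$ agree on the diagonal and on edges, so
\[
 \tr\bigl(M(A-\tau I)\bigr)=\tr\bigl(E(A-\tau I)\bigr)=0.
\]
Both $A-\tau I$ and the Gram matrix $M$ of the vectors $\uu_{\phi(x)}$ are
positive semidefinite. Hence their product is zero. Thus $NA=\tau N$ for each
of the three matrices, and $NA_i=p_i(\tau)N=k_iw_iN$.
\end{proof}

\section{Pairs at distance two}\label{sec:proof}

Throughout this section, $X$ is non-bipartite and antipodal with
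$D\in\{3,4\}$, and $\phi$ is an endomorphism of $X$. By
\cref{lem:signs,lem:connected,lem:four}, we have $w_1,w_3<0<w_2<1$, and
$w_4=1$ if $D=4$. In particular, $w_j=w_2$ only for $j=2$.

We first compare $M$ with $E$. The observation on extreme cosines in the proof
is~\cite[Corollary~4]{GKK}, and the count of neighbors is a variant of the one
in~\cite[Section~4]{GGG}.

\begin{lemma}\label{lem:compare}
For all vertices $x$ and $y$, the following hold.
\begin{enumerate}[label=\textup{(\roman*)},nosep]
\item If $\dist(\phi(x),\phi(y))=2$, then $\dist(x,y)=2$.
\item If $\Delta(x,y)>0$, then $\uu_{\phi(x)}=\uu_{\phi(y)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $i=\dist(x,y)$ and $j=\dist(\phi(x),\phi(y))\le i$. Then (ii) says that
$w_j>w_i$ implies $w_j=1$. For $i\le2$ both statements are clear, since
$w_1<w_2$. So let $i\ge3$.

By~\eqref{eq:mean}, the average of $M(x,z)$ over $z\in\Gamma_i(x)$ is $w_i$.
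If $w_i$ is the largest or the smallest cosine, this forces $w_j=w_i\ne w_2$,
and both statements hold. By \cref{lem:four}, this leaves only the case
\[
 D=i=3,\qquad w_1<w_3<w_2.
\]
Here it suffices to show that $j\ne2$, since then $w_j=1$ or $w_j\le w_3$.

Suppose that $j=2$. Distinct vertices of $\Gamma_3(x)$ are at distance three,
so $b_2=1$ and all neighbors of $y$ lie in $\Gamma_2(x)$. Their images are
therefore within distance two of $\phi(x)$, and differ from $\phi(x)$ because
$j=2$. Let $\ell$ be the number of neighbors of $y$ that are mapped into
$\Gamma_1(\phi(x))$. The $(x,y)$-entry of $MA=\tau M$ and an entry of
$EA=\tau E$ at distance two give
\[
 \ell w_1+(k-\ell)w_2=\tau w_2=c_2w_1+(k-c_2-1)w_2+w_3.
\]
Hence $w_2-w_3=(\ell-c_2)(w_2-w_1)$. This is impossible, as $\ell-c_2$ is an
integer and $0<w_2-w_3<w_2-w_1$.
\end{proof}

We now come to the main step. Its first half is a sign argument in the manner
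of \cite[Theorem~3.4]{Rob} and \cite[Lemma~15]{GKK}. Its second half takes the
place of the connectivity of second neighborhoods~\cite{GGHR}, which Roberson
uses for strongly regular graphs.

\begin{lemma}\label{lem:sphere}
Let $v$ be a vertex. If $\phi$ maps some vertex into $\Gamma_2(\phi(v))$, then
it maps all of $\Gamma_2(v)$ into $\Gamma_2(\phi(v))$.
\end{lemma}

\begin{proof}
The set $T:=\phi^{-1}\bigl(\Gamma_2(\phi(v))\bigr)$ is nonempty, and it is
contained in $\Gamma_2(v)$ by \cref{lem:compare}(i). Let
$S:=\Gamma_2(v)\setminus T$. Then $\Delta(v,\cdot)$ is zero on $T$ and nowhere
zero on $S$. We must show that $S$ is empty.

Fix $t\in T$. If $\Delta(v,x)>0$, then $\uu_{\phi(x)}=\uu_{\phi(v)}$ by
\cref{lem:compare}(ii). Thus $M(x,t)=M(v,t)=w_2$, and $x\in\Gamma_2(t)$ by
\cref{lem:compare}(i). So for $i\ne2$, the function $\Delta(v,\cdot)$ is
nonpositive on $\Gamma_i(t)$. By~\eqref{eq:mean}, its sum over $\Gamma_i(t)$
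is $k_iw_i\Delta(v,t)=0$, so it vanishes there. It follows that
$S\subseteq\Gamma_2(t)$.

Now apply~\eqref{eq:mean} to row $t$ of $E$ and the set
$\Gamma_2(v)=S\cup T$. This gives
\[
 |S|w_2+\sum_{t'\in T}E(t,t')=k_2w_2^2=(|S|+|T|)w_2^2
 \qquad(t\in T).
\]
Since $\langle\uu_t,\uu_v\rangle=w_2$ for every $t\in T$, we obtain
\[
 0\le\Bigl\|\sum_{t\in T}(\uu_t-w_2\uu_v)\Bigr\|^2
 =\sum_{t,t'\in T}\bigl(E(t,t')-w_2^2\bigr)
 =|S|\,|T|\,(w_2^2-w_2).
\]
As $0<w_2<1$ and $T$ is nonempty, $S$ is empty.
\end{proof}

\maintheorem*

\begin{proof}
Let $\phi$ be an endomorphism whose image is not complete, and let $R$ be the
set of vertices $v$ for which $\Gamma_2(\phi(v))$ meets the image. The image
is connected, so it contains an induced path on three vertices, and $R$ is
nonempty. If $v\in R$, then $\phi$ maps $\Gamma_2(v)$ into
$\Gamma_2(\phi(v))$ by \cref{lem:sphere}, and hence $\Gamma_2(v)\subseteq R$.
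By \cref{lem:connected}, $R=V(X)$. Thus $\phi$ preserves distance two as well
as distance one.

Consequently $\phi$ is injective on each $\Gamma_1(x)$, and by regularity maps
it onto $\Gamma_1(\phi(x))$. The image thus contains all neighbors of its
vertices, so it is all of $X$. A surjective endomorphism of a finite graph is
an automorphism.
\end{proof}

\section{Further consequences}\label{sec:further}

The proof of \cref{thm:main} is now complete. We close with two by-products.

\begin{remark}
Antipodality was used only in \cref{lem:four} and in the last case of
\cref{lem:compare}. Hence the proof also applies to every non-bipartite
distance-regular graph of diameter three with $w_3\le w_1$,
compare~\cite[Corollary~13]{GKK}. It also applies to a strongly regular graph
that is connected and has a connected complement. There the hypothesis on the
complement gives the conclusion of \cref{lem:connected}, and only distances
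$i\le2$ occur in \cref{lem:compare}. This recovers Roberson's
theorem~\cite[Corollary~3.6]{Rob} that such a graph is a pseudocore.
\end{remark}

On the way to \cref{thm:main}, Ge, Knauer and Koolen show that some of the
graphs are cores. This too can be obtained without computing the spectrum.

\begin{corollary}[{\cite[Theorem~16]{GKK}}]
A non-bipartite antipodal distance-regular graph of diameter three with
$w_1\ne w_3$ is a core.
\end{corollary}

\begin{proof}
By \cref{thm:main}, it suffices to exclude an endomorphism $\phi$ whose image
is a clique $C$. For such a $\phi$, all entries of $M$ are $1$ or $w_1$. The
average of $M(x,\cdot)$ over $\Gamma_3(x)$ is $w_3$, so $w_1<w_3<w_2$.

Let $\one$ be the all-ones vector. From $MA=\tau M$ and $A\one=k\one$ we get
$M\one=0$. Hence all vertices of $C$ have equally many preimages, and
$\sum_x\uu_{\phi(x)}=0$. It follows that $\sum_{x\in C}\uu_x=0$. Choose
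$v\in C$ with a neighbor $y\notin C$, let $\ell=|\Gamma_1(y)\cap C|$, and let
$z\in\Gamma_3(v)$. Taking inner products with $\uu_y$ and $\uu_z$ gives
\[
 \ell w_1+(|C|-\ell)w_2=0=w_3+(|C|-1)w_2.
\]
Thus $w_2-w_3=\ell(w_2-w_1)$, which contradicts $w_1<w_3<w_2$.
\end{proof}

\end{document}
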